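\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref,cleveref}

\title{Invariant measures on strongly irreducible subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\SL}{SL}
\newcommand{\df}[1]{\textbf{\boldmath #1}}

\begin{document}

\begin{abstract}
Frisch, Seward and Zucker asked whether a strongly irreducible subshift can
fail to have an invariant probability measure. We prove that it cannot if the
group is almost treeable modulo an amenable normal subgroup. This covers
surface groups, fundamental groups of finite-volume hyperbolic $3$-manifolds,
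and $\SL_2(\Z)\ltimes\Z^2$. For almost treeable groups the proof needs only an
online form of irreducibility, in which patterns are extended and joined but
never erased. For that form we settle the question, by constructing an online
irreducible shift of finite type with no invariant measure over a finitely
generated linear group. The original question remains open for general groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group and $\Sigma$ a finite set. The group acts on
$\Sigma^\Gamma$ by $(g\cdot x)(h)=x(g^{-1}h)$, and a \df{subshift} is a
nonempty closed invariant set $X\subseteq\Sigma^\Gamma$. A \df{pattern} is a
function from a finite subset of $\Gamma$ to $\Sigma$. It \df{occurs} in $X$ if
it is the restriction of an element of $X$. Let $D\subseteq\Gamma$ be a finite
symmetric set containing the identity. Two sets $A,B\subseteq\Gamma$ are
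\df{$D$-apart} if $AD\cap B=\emptyset$. We call $X$ \df{strongly irreducible},
with \df{gap} $D$, if whenever two patterns occur in $X$ and have $D$-apart
domains, their union occurs in $X$. By compactness, restrictions of elements of
$X$ to any family of pairwise $D$-apart sets, finite or not, then have a common
extension in $X$. All measures in this paper are Borel probability measures.

Strongly irreducible subshifts are a basic tool in the topological dynamics of
general groups \cite{ftv,gtwz}. Frisch, Seward and Zucker \cite{fsz} asked
whether there is one, over any countable group, that has no invariant measure.
The group would have to be non-amenable. They showed that over the free group
$F_2$ there is an example if gluing is required only for connected domains.

Following Pemantle and Peres \cite{pp} and Bowen \cite{bowen}, we call $\Gamma$
\df{almost treeable} if for every finite $V\subseteq\Gamma$ and every
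$\epsilon>0$ there is a random forest with vertex set $\Gamma$, invariant in
law under left translations, that has a component containing $V$ with
probability greater than $1-\epsilon$. Our main result excludes examples over
all such groups, and over their extensions with amenable kernel.

\begin{thm}\label{main}
Let $\Gamma$ be a countable group with an amenable normal subgroup $N$ such
that $\Gamma/N$ is almost treeable. Every strongly irreducible subshift over
$\Gamma$ has an invariant measure of full support.
\end{thm}

Almost treeable groups include free groups, surface groups, and lattices in the
isometry group of hyperbolic $3$-space, together with all their subgroups
\cite[Section 8]{bowen}. They also include finitely generated groups with a
planar Cayley graph \cite{cgmt}. The subgroup $N$ allows further examples, such
as $\SL_2(\Z)\ltimes\Z^2$ and lamplighter groups over any of the groups just
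listed.

We do not assume that the subshift is of finite type, or that it has a periodic
point. When both hold and the group is residually finite, periodic points are
dense \cite{cc}, which gives a measure of full support. Without such
assumptions the difficulty is to find any invariant measure. Strong
irreducibility says that the space between two patterns can be filled, but the
filling may depend on the whole of both patterns, and in a non-amenable group
that space need not be negligible.

\subsection*{Extensions and limitations}

For almost treeable groups, a weaker kind of gluing suffices. A \df{gluing
family} with gap $D$ is a translation-invariant set $\F$ of patterns,
containing the empty pattern, with the following two properties.
\begin{enumerate}
\item[(E)] If $\phi\in\F$, and $B$ is a finite set containing the domain of
$\phi$, then $\phi$ extends to a member of $\F$ with domain $B$.
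\item[(U)] If $\phi,\psi\in\F$ have $D$-apart domains, then
$\phi\cup\psi\in\F$.
\end{enumerate}
We call $X$ \df{online irreducible} if there is a gluing family whose members
all occur in $X$. Strong irreducibility is the case in which the family of
\emph{all} patterns occurring in $X$ is a gluing family. In general, $\F$ need
not be closed under restriction.

A gluing family is a strategy for labeling vertices irrevocably as they are
revealed, in separate pieces whose relative positions are disclosed only later.
This is the task faced by an algorithm of constant locality in the online-LOCAL
model of \cite{akbari}. For this notion, we answer the question of \cite{fsz}.

\begin{thm}\label{online}
Every online irreducible subshift over an almost treeable group has an
invariant measure.
\end{thm}

\begin{thm}\label{counter}
For suitable $n$ and $p$, there is a finitely generated subgroup of
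$\SL_n(\mathbb F_p[t])$ over which some online irreducible shift of finite type
has no invariant measure.
\end{thm}

Consequently, no argument that uses only (E) and (U) can extend
Theorem~\ref{main} to all groups. We have not been able to make the example of
Theorem~\ref{counter} strongly irreducible, so the question of \cite{fsz} is
not settled for arbitrary groups. A natural next case is $F_2\times F_2$, which
is not almost treeable \cite{gab}.

Having an invariant measure passes to Hausdorff limits of subshifts. Hence, for
the groups of Theorem~\ref{main}, every limit of strongly irreducible subshifts
has one. This applies to the generic minimal subshifts of \cite{ftv}.

\subsection*{Outline of proof}

A random forest on $\Gamma$ lets us transfer the problem to a regular tree.
There it is enough to find a random labeling whose law near each edge at the
root is symmetric under the reflection in that edge. One edge can be made
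symmetric by tossing a coin and reflecting. To preserve symmetry at the other
edges, we must first arrange it at their mirror images, so the list of
requirements grows. We show that it can always be made to fall apart into
distant pieces, which are then handled by gluing. The two moves, reflecting and
splitting, are adapted from the lower bound of Brandt and G\"ottlicher
\cite{bg} for online sinkless orientation of trees. That is the closest earlier
argument known to us.

For Theorem~\ref{counter} we run bootstrap percolation near the revealed
vertices. The group has large finite subgroups that overlap heavily. Under an
invariant measure, these force most neighboring vertices to be infected in the
same step. But each step infects a finite set, and in this group a finite set
has almost all of its neighbors outside it.

\section{The construction}\label{construction}

Let $\Gamma$ be almost treeable, and let $\F$ be a gluing family with gap $D$.
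Fix $\epsilon>0$ and a finite set $W\subseteq\Gamma$ containing $1$. Put
$V:=WDW^{-1}$, and take an invariant random forest in which $V$ lies in one
component with probability greater than $1-\epsilon$.

There are an integer $L\geq1$ and a nonempty finite symmetric set $S$ such
that, with probability greater than $1-\epsilon$, every element of $V$ is
joined to $1$ by a path of at most $L$ edges of the form $\{g,gs\}$ with
$s\in S$. Delete all edges that are not of this form. Call $g\in\Gamma$
\df{good} if every element of $gV$ is within distance $L$ of $g$ in the
remaining forest. Each $g$ is good with probability greater than $1-\epsilon$.

Color the edges properly with $d:=2|S|$ colors, in an invariant way. For
instance, order them by i.i.d.\ uniform labels, and give each the least color
not used by an earlier adjacent edge. Since degrees are bounded, almost surely
each color depends on finitely many others. Write $\omega$ for the colored
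forest.

Let $G=\langle s_1,\ldots,s_d\mid s_1^2,\ldots,s_d^2\rangle$, and let $\T$ be
the tree with vertex set $G$ and edges $\{w,ws_i\}$. Define
$\pi=\pi_\omega:G\to\Gamma$ as follows. Set $\pi(1)=1$. If $\pi(w)$ is incident
to an edge of color $i$, let $\pi(ws_i)$ be the other end of that edge, and
call $\{w,ws_i\}$ \df{open}. Otherwise let $\pi(ws_i)=\pi(w)$. The components
formed by the open edges are \df{clusters}. The restriction of $\pi$ to a
cluster is a covering map onto a component of the forest, and is therefore an
isomorphism of trees. We call $w\in G$ good if $\pi(w)$ is good.

For $w\in G$ let $\omega^w:=\pi_\omega(w)^{-1}\cdot\omega$. Then
\[
\pi_{\omega^w}(u)=\pi_\omega(w)^{-1}\pi_\omega(wu),\qquad
(\omega^w)^u=\omega^{wu}.
\]
Moreover $\omega^w$ has the same law as $\omega$. It suffices to check this for
$w=s_i$. For bounded measurable $h$, translation invariance gives
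\begin{align*}
\E\, h(\omega^{s_i})
&=\sum_{g\in\Gamma}\E\bigl[h(g^{-1}\cdot\omega);\ \pi(s_i)=g\bigr]\\
&=\sum_{g\in\Gamma}\E\bigl[h(\omega);\ \pi(s_i)=g^{-1}\bigr]=\E\, h(\omega).
\end{align*}

A \df{state} is a pair $\xi=(\omega,z)$, where $z$ is a function from a finite
set of good vertices of $\T$ to $\Sigma^W$, satisfying the following condition.
For each cluster $C$, the translated patterns $\pi(u)\cdot z(u)$, for $u\in C$
in the domain of $z$, agree on their overlaps, and their union belongs to $\F$.
There is no constraint between different clusters. The \df{domain} of $\xi$ is
that of $z$. A \df{random state} is a state-valued random variable whose first
coordinate has the law of the colored forest. We use three operations.
\begin{enumerate}[(i)]
\item \emph{Re-rooting.} For $w\in G$, put $\xi^w:=(\omega^w,z(w\,\cdot))$.
This is a state because $\F$ is translation-invariant, and
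$(\xi^w)^u=\xi^{wu}$. If $\xi$ is a random state, so is $\xi^w$.
\item \emph{Extension.} By (E), the domain of a state can be enlarged by any
finite set of good vertices, without changing the existing values.
\item \emph{Union.} If $(\omega,z)$ and $(\omega,z')$ are states whose domains
are at distance greater than $L$ in $\T$, then $(\omega,z\cup z')$ is a state.
\end{enumerate}
To check (iii), let $u,u'$ be good vertices of one cluster. If $\pi(u)W$ and
$\pi(u')W$ are not $D$-apart, then $\pi(u')\in\pi(u)V$, so $u$ and $u'$ are
within distance $L$. Thus (U) applies in each cluster. There are only countably
many possible functions $z$, so the choice in (ii) can be made measurably.

For an edge $e=\{w,ws_i\}$, left multiplication by $\rho_e:=ws_iw^{-1}$ is an
involution of $\T$ that exchanges the two sides of $e$. Let $N_e$ be the set of
vertices at distance less than $L$ from the midpoint of $e$. It is preserved by
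$\rho_e$, and it contains every path of length at most $L$ that uses $e$. Write
$\xi_e:=(\omega,z|_{N_e})$. This pair need not be a state, but it can be
re-rooted by the same formula. A random state $\xi$ is \df{symmetric at $e$} if
its domain almost surely contains all good vertices of $N_e$, and
$(\xi_e)^{\rho_e}$ has the same law as $\xi_e$.

\begin{prop}\label{symmetric}
There is a random state that is symmetric at each of the $d$ edges incident to
the vertex $1$ of $\T$.
\end{prop}

We prove this in the next section, and use it to obtain invariant measures in
Section~\ref{final}.

\section{Separating half-trees}

A \df{half-tree} is the vertex set $H$ of one of the two components obtained by
deleting an edge from $\T$. We write $e(H)$ for that edge, and $\rho_H$ for
$\rho_{e(H)}$. The \df{separation} $\sep(H,H')$ is the distance between the
midpoints of $e(H)$ and $e(H')$. For collections $A,B$ of half-trees,
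$\sep(A,B)$ is the least separation between a member of $A$ and a member of
$B$, or $\infty$ if either is empty.

A \df{frontier} is a finite collection of pairwise disjoint half-trees, any two
of which have separation at least $1$. If $A$ is a frontier and $H\in A$, the
\df{double} of $A$ at $H$ is
\[
A^H:=\bigl(A\setminus\{H\}\bigr)\cup\rho_H\bigl(A\setminus\{H\}\bigr).
\]
The reflected half-trees lie inside $H$, and
\begin{equation}\label{add}
\sep(H',\rho_HH'')=\sep(H',H)+\sep(H,H''),\qquad
H',H''\in A\setminus\{H\}.
\end{equation}
Hence $A^H$ is a frontier, it is preserved by $\rho_H$, and
$\bigcup A^H\subseteq\bigcup A$.

For $r\geq1$, let $\R_r$ be the smallest class of frontiers that contains the
empty frontier and is closed under the following two rules.
\begin{enumerate}
\item[(S)] If a frontier $A$ is the union of $A_1,A_2\in\R_r$, where
$\sep(A_1,A_2)\geq r$, then $A\in\R_r$.
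\item[(D)] If $A$ is a frontier and $A^H\in\R_r$ for some $H\in A$, then
$A\in\R_r$.
\end{enumerate}
The class $\R_r$ is invariant under $G$.

\begin{lemma}\label{reduce}
For every $r\geq1$, every frontier belongs to $\R_r$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{symmetric}]
Say that a random state \df{serves} a frontier $A$ if it is symmetric at $e(H)$
for all $H\in A$, and almost surely each vertex of its domain is within
distance $L$ of $\bigcup A$. We show that the class of frontiers that can be
served is closed under (S) and (D), with $r=3L$. The empty frontier is served
by the state with empty domain.

For (S), take random states serving $A_1$ and $A_2$, and couple them so that
they have the same $\omega$. The sets $\bigcup A_1$ and $\bigcup A_2$ are at
distance at least $3L+1$. The two domains are therefore at distance at least
$L+1$, and we may take the union. For $H\in A_i$, this does not change the
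restriction of the $i$th state to $N_{e(H)}$, because all good vertices there
were already labeled. So the union serves $A$.

For (D), take a random state serving $A^H$, and extend it to the good vertices
of $N_{e(H)}$. Call the result $\xi$, and put $\rho=\rho_H$. As before, $\xi$
is still symmetric at the edge $e$ of each member of $A^H$. We have
\[
(\xi^\rho)_{\rho e}=(\xi_e)^\rho,\qquad \rho_{\rho e}=\rho\rho_e\rho,
\]
so $\xi^\rho$ is symmetric at $\rho e$. Since $\rho$ preserves $A^H$, both
$\xi$ and $\xi^\rho$ are symmetric at the edges of all members of $A^H$. Now
choose between $\xi$ and $\xi^\rho$ by an independent fair coin. The resulting
random state is symmetric at all these edges, and also at $e(H)$. Its domain is
contained in the union of $N_{e(H)}$ and the $L$-neighborhood of
$\bigcup A^H$, since $\rho$ preserves both sets. Both lie within distance $L$
of $\bigcup A$, so this random state serves $A$.

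By Lemma~\ref{reduce}, every frontier can be served. Apply this to the $d$
components of $\T\setminus\{1\}$.
\end{proof}

A direct induction on the size of a frontier cannot prove Lemma~\ref{reduce},
since doubling takes $m$ half-trees to $2m-2$. We instead follow a derivation
for one value of $r$, while carrying along a second frontier. By \eqref{add},
the two copies of the second frontier produced by a doubling have separation at
least $2r$.

\begin{proof}[Proof of Lemma~\ref{reduce}]
The double of a single half-tree is empty, so single half-trees lie in $\R_1$
by (D). Every frontier then lies in $\R_1$ by (S). The classes $\R_r$ decrease
with $r$, so it suffices to prove $\R_r\subseteq\R_{2r}$.

Let $\mathcal C$ be the class of frontiers $A$ with the following property:
whenever $B\in\R_{2r}$ is such that $A\cup B$ is a frontier and
$\sep(A,B)\geq r$, we have $A\cup B\in\R_{2r}$. Taking $B$ empty shows that
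$\mathcal C\subseteq\R_{2r}$. The empty frontier is in $\mathcal C$, so it
remains to show that $\mathcal C$ is closed under the rules defining $\R_r$. In
both cases, let $B$ be as in the definition of $\mathcal C$.

Suppose that $A=A_1\cup A_2$, with $A_1,A_2\in\mathcal C$ and
$\sep(A_1,A_2)\geq r$. Since $A_2\in\mathcal C$, we have
$A_2\cup B\in\R_{2r}$. Since $A_1\in\mathcal C$ and
$\sep(A_1,A_2\cup B)\geq r$, we get $A\cup B\in\R_{2r}$.

Suppose that $A^H\in\mathcal C$ for some $H\in A$. Put $B':=B\cup\rho_HB$, so
that
\[
(A\cup B)^H=A^H\cup B'.
\]
By \eqref{add} we have $\sep(B,\rho_HB)\geq2r$, and so $B'\in\R_{2r}$ by (S).
Next, $\sep(A^H,B')\geq r$. Indeed, for two half-trees on the same side of
$e(H)$ this follows from $\sep(A,B)\geq r$, and for two on opposite sides it
follows from \eqref{add} and $\sep(\{H\},B)\geq r$. Since $A^H\in\mathcal C$,
we conclude that $(A\cup B)^H\in\R_{2r}$. Rule (D) gives $A\cup B\in\R_{2r}$.
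\end{proof}

\section{Bootstrap percolation}

This section contains the proof of Theorem~\ref{counter}, and is independent of
the others. Fix
\[
n=2^{23},\qquad \lambda=\frac2n,\qquad a=\frac1{32},\qquad \delta=6a,
\]
and a prime $p\geq4n^4$. Index the rows and columns of $n\times n$ matrices by
$\Z/n\Z$. Let $U_l\leq\SL_n(\mathbb F_p[t])$ be the group of order $p$ whose
elements have an entry from $\mathbb F_p\,t$ in position $(l,l+1)$ and agree
with the identity elsewhere. Define
\[
\Gamma:=\langle U_l:l\in\Z/n\Z\rangle,\quad
K_i:=\langle U_l:l\neq i\rangle,\quad
K_{ij}:=\langle U_l:l\neq i,j\rangle.
\]
These are variants of the groups used by Kaufman and Oppenheim \cite{ko} to
construct high-dimensional expanders.

After a cyclic relabeling and conjugation by a diagonal matrix of powers of
$t$, the group $K_i$ consists of upper unitriangular matrices over
$\mathbb F_p$. So $K_i$ is finite. On the other hand, $\Gamma$ is infinite. The
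product, in the order $l=1,\ldots,n$, of the elements of $U_l$ with entry $t$
has trace $n+t^n$, whereas the trace of an element of finite order is algebraic
over $\mathbb F_p$.

The next estimate is of the kind introduced by Dymara and Januszkiewicz
\cite{dj}; see also \cite{ej}. We include a proof, by the squaring argument
used for spectral gaps in \cite{fnw}.

\begin{lemma}\label{angle}
Let $I\subseteq\Z/n\Z$. Consider a unitary representation of
$\langle U_l:l\in I\rangle$ with no nonzero invariant vector. For $j\in I$, let
$\Pi_j$ be the orthogonal projection onto the vectors fixed by all $U_l$ with
$l\in I\setminus\{j\}$. Then $\|\sum_{j\in I}\Pi_j\|\leq2$.
\end{lemma}

\begin{proof}
Let $P_l$ be the projection onto the $U_l$-fixed vectors, let $E_l=1-P_l$, and
let $\eta=p^{-1/2}$. If $m\neq l\pm1$ then $U_l$ and $U_m$ commute, so
$E_lE_m+E_mE_l\geq0$.

If $m=l+1$, they generate the Heisenberg group of order $p^3$. In its
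one-dimensional representations, $E_l+E_m$ equals $0$, $1$ or $2$. In each of
its other irreducible representations, $P_l$ and $P_m$ project onto lines
spanned by unit vectors whose inner product has modulus $\eta$. There the
eigenvalues of $E_l+E_m$ are $1\pm\eta$ and $2$. In all cases
$(E_l+E_m)^2\geq(1-\eta)(E_l+E_m)$, that is,
\[
E_lE_m+E_mE_l\geq-\eta(E_l+E_m).
\]
Summing over pairs, $\Delta:=\sum_{l\in I}E_l$ satisfies
$\Delta^2\geq(1-2\eta)\Delta$. Its kernel is trivial, so $\Delta\geq1-2\eta$.

If $v$ is in the range of $\Pi_j$, then
$\langle\Delta v,v\rangle=\|v\|^2-\|P_jv\|^2$, and so
$\|P_jv\|^2\leq2\eta\|v\|^2$. For $k\neq j$, the range of $\Pi_k$ is contained
in that of $P_j$. Hence $\|\Pi_k\Pi_j\|\leq\sqrt{2\eta}\leq1/n$. Finally,
$\sum_j\Pi_j$ has the same norm as the block matrix $(\Pi_k\Pi_j)_{k,j\in I}$,
and this is at most $1+(n-1)/n$.
\end{proof}

Let $S:=\bigcup_iK_i$. For $u\in\Gamma$ and $C\subseteq\Gamma$, put
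\[
\mu(u,C):=\frac1n\sum_i\frac{|C\cap uK_i|}{|K_i|}.
\]
This is the kernel of a symmetric random walk with steps in $S$.
Lemma~\ref{angle}, applied to the right regular representation of $\Gamma$,
shows that its norm on $\ell^2(\Gamma)$ is at most $\lambda$. So
$\sum_{u\in C}\mu(u,C)\leq\lambda|C|$ for finite $C$, and a nonempty finite $C$
contains a point $u$ with $\mu(u,C)\leq\lambda$. Removing such points one at a
time, we obtain a total order $\lhd$ on $C$ with
\begin{equation}\label{peel}
\mu\bigl(u,\{v\in C:u\unlhd v\}\bigr)\leq\lambda,\qquad u\in C.
\end{equation}

We now describe the gluing family. It uses bootstrap percolation \cite{clr} to
make many vertices act at once, much as threshold rules are used to synchronize
clocks \cite{st}. Let $g_1,\ldots,g_m$ be distinct elements of $\Gamma$.
Initially no vertex is \df{exposed} or \df{infected}. To \df{spread} the
infection means to repeat the following for as long as possible: choose an
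exposed uninfected vertex $u$ with
$\mu(u,\{\text{infected vertices}\})\geq\delta$, and infect it. For
$k=1,\ldots,m$, perform two steps.
\begin{itemize}
\item Step $2k-1$. Expose all of $g_kS^2$, and spread the infection.
\item Step $2k$. Infect the uninfected vertices of $g_kS$ one at a time, and
spread the infection.
\end{itemize}
Let $\tau(u)$ be the step at which $u$ is infected, and write $v\prec u$ if $v$
is infected before $u$. The vertices infected in one step form a finite set,
called a \df{batch}. At the end of each step, choose an order $\lhd$ on its
batch satisfying \eqref{peel}.

The \df{label} of $g_k$ records, for each $s\in S$, how $g_ks$ compares with
$g_k$ under $\tau$, under $\prec$, and, if they are in the same batch, under
$\lhd$. It belongs to a fixed finite alphabet, and is determined by the end of
step $2k$. Let $\F$ be the set of all patterns of labels obtained in this way,
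over all sequences and all choices.

\begin{lemma}\label{family}
The set $\F$ is a gluing family with gap $S^5$.
\end{lemma}

\begin{proof}
Translation invariance is clear, and (E) holds because any run can be
continued. For (U), take two runs with $S^5$-apart domains. Their exposed sets
are $S$-apart, so infections in one have no effect on the spreading rule in the
other. Performing one run after the other is therefore a valid run. Each label
compares only vertices of its own run, so the labels are unchanged.
\end{proof}

Let $X$ be the set of configurations whose restriction to each set $uS$ is a
restriction of a member of $\F$. This is a shift of finite type. By repeated
use of (E), every member of $\F$ occurs in $X$, so $X$ is online irreducible.

A configuration in $X$ specifies comparisons between $u$ and $v$ for $v\in uS$,
and the labels of $u$ and $v$ agree about them. We keep the notation
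$\tau(v)<\tau(u)$, $v\prec u$ and $v\lhd u$ for these comparisons. The relation
$\prec$ is a total order on each coset $uK_i$. Define
\[
q_i(u):=\frac{|\{v\in uK_i:v\prec u\}|}{|K_i|},\qquad
q(u):=\frac1n\sum_iq_i(u).
\]

\begin{lemma}\label{alternative}
For every configuration in $X$ and every $u\in\Gamma$, at least one of the
following holds:
\begin{enumerate}[\rm(i)]
\item $\mu\bigl(u,\{v\in uS:\tau(v)<\tau(u)\}\bigr)<\delta$;
\item $q(v)\geq\delta$ for every $v\in uS$ with $v\prec u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement concerns only the labels on $uS$, so we may check it in a run
whose domain contains $uS$. If $u$ was exposed before step $\tau(u)$, then it
was exposed and uninfected when the previous spreading stopped. This gives (i).
Otherwise $\tau(u)=2k-1$ for some $k$, and $u\notin g_lS^2$ for $l<k$. Then
$uS$ is disjoint from $g_lS$ for $l<k$. So every vertex of $uS$ that precedes
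$u$ was infected by the spreading rule, which gives (ii).
\end{proof}

The finite subgroups enter through the following bound.

\begin{lemma}\label{rare}
Under any invariant measure on $X$, alternative {\rm(ii)} of
Lemma~\ref{alternative} holds at $u=1$ with probability at most
$2a+\lambda/(2a^4)$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ be uniform in $\Z/n\Z$, independent of each other and of the
configuration. For $C\subseteq\Gamma$ and a finite set $K$, write
$C[K]:=|C\cap K|/|K|$. Put
\[
A_i:=\{v:q_i(v)<a\},\qquad B_j:=\{v:q_j(v)<5a\}.
\]
Since $\prec$ is a total order on each coset and $|K_i|\geq1/a$, we have
\begin{equation}\label{density}
a\leq A_i[K_i]\leq2a,\qquad B_j[K_j]\geq5a.
\end{equation}

Apply Lemma~\ref{angle} to the action of $K_i$ by right translation on
functions on $K_i$ of mean zero. An indicator has variance at most $1/4$, so
for each $i$ and each set $C$,
\[
\frac1n\sum_l\frac1{|K_i|}\sum_{v\in K_i}\bigl(C[vK_{il}]-C[K_i]\bigr)^2
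\leq\frac\lambda4.
\]
(The term $l=i$ is zero.) Take $C=A_i$ and take expectations. By invariance,
all $v\in K_i$ contribute equally. The same argument applies to $B_j$, so
\begin{equation}\label{variance}
\E\bigl(A_i[K_{ij}]-A_i[K_i]\bigr)^2\leq\frac\lambda4,\qquad
\E\bigl(B_j[K_{ij}]-B_j[K_j]\bigr)^2\leq\frac\lambda4.
\end{equation}

Suppose that $1\in A_i\setminus B_j$. Then every element of $B_j\cap K_j$
precedes $1$, and every element of $K_i$ that precedes $1$ lies in $A_i$. Since
$K_{ij}\subseteq K_i\cap K_j$, we get $B_j[K_{ij}]\leq A_i[K_{ij}]$. By
\eqref{density}, one of the two differences in \eqref{variance} then has
absolute value at least $a$. Chebyshev's inequality gives
\[
\P(1\in A_i\setminus B_j)\leq\frac{\lambda}{2a^2}.
\]
Let $Z_i:=\{v\in A_i:q(v)\geq\delta\}$. If $q(1)\geq\delta=6a$, then
$q_l(1)\geq5a$ for at least a fraction $a$ of the indices $l$. Therefore
\[
\E\,Z_i[K_i]=\P(1\in Z_i)\leq\frac{\lambda}{2a^3}.
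\]

Finally, suppose that (ii) holds at $1$ and that $1\notin A_i$. Every element
of $A_i\cap K_i$ precedes $1$, and hence lies in $Z_i$. Thus $Z_i[K_i]\geq a$,
which has probability at most $\lambda/(2a^4)$ by Markov's inequality. Also
$\P(1\in A_i)=\E\,A_i[K_i]\leq2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that $X$ has an invariant measure. Sample a configuration from it, and
independently sample $v$ from $\mu(1,\cdot)$. Lemmas~\ref{alternative}
and~\ref{rare} give
\[
\P\bigl(\tau(v)<\tau(1)\bigr)\leq\delta+2a+\frac{\lambda}{2a^4}=\frac38,
\]
and \eqref{peel} gives
$\P\bigl(\tau(v)=\tau(1),\ 1\unlhd v\bigr)\leq\lambda$. The measure is
invariant and $v^{-1}$ has the same law as $v$, so both bounds remain true with
$1$ and $v$ exchanged. The four events cover all possibilities. Hence
$1\leq\frac34+2\lambda$, which is false.
\end{proof}

\section{Proof of main result}\label{final}

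\begin{proof}[Proof of Theorem~\ref{online}]
Let $\F$ be a gluing family whose members occur in $X$. We use the notation of
Section~\ref{construction}, and let $(\omega,z)$ be the random state of
Proposition~\ref{symmetric}. Choose $x\in X$ extending the member of $\F$
associated with the cluster of $1$. This can be done measurably, since $\F$ is
countable. We claim that for all $f\in W$ and $h:\Sigma^W\to[0,1]$,
\begin{equation}\label{almost}
\bigl|\E\,h(x|_W)-\E\,h\bigl((f\cdot x)|_W\bigr)\bigr|\leq2\epsilon.
\end{equation}

The proof is a mass transport argument, in the sense of \cite{blps}. For
$u,u'\in G$, set $m(u,u'):=h(z(u))$ if $u$ and $u'$ are both in the domain of
$z$, lie in the same cluster, and satisfy $\pi(u')=\pi(u)f$. Otherwise set
$m(u,u'):=0$. Since $f\in V$, this vanishes unless $u$ and $u'$ are within
distance $L$. Let $H_i$ be the component of $\T\setminus\{1\}$ containing
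$s_i$, let $e_i=\{1,s_i\}$, and define
\[
J_i:=\sum_{u\notin H_i,\ u'\in H_i}\bigl(m(u,u')-m(u',u)\bigr).
\]
This is a bounded function of $(\omega,z|_{N_{e_i}})$, and it changes sign
under re-rooting by $s_i$. Symmetry at $e_i$ gives $\E J_i=0$. In the sum
$\sum_iJ_i$, the terms with $u$ and $u'$ both different from $1$ cancel. Hence
\[
\E\sum_{u}m(1,u)=\E\sum_um(u,1).
\]
All good vertices within distance $L$ of $1$ are in the domain of $z$. So the
sum on the left is $h(x|_W)$ if $1$ and $f$ are good, and is zero otherwise.
The sum on the right is $h((f\cdot x)|_W)$ if $1$ and $f^{-1}$ are good, and is
zero otherwise. Each of the two expectations in \eqref{almost} therefore
exceeds the same number by an amount in $[0,2\epsilon]$. This proves the claim.

Now let $W$ increase to $\Gamma$ and let $\epsilon\to0$. By \eqref{almost}, any
weak limit point of the laws of $x$ is an invariant measure on $X$.
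\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be strongly irreducible with gap $D$. We first find some invariant
measure. Let $M$ be the set of $N$-invariant measures on $X$. It is compact and
convex, it is nonempty because $N$ is amenable, and $Q:=\Gamma/N$ acts on it.

Fix a finite set $W\ni1$ and $\eta>0$. Let $\Sigma'$ be a finite $\eta$-net, in
total variation, of the simplex of measures on $\Sigma^W$, and fix a map that
rounds each point of the simplex to a point of $\Sigma'$ within distance
$\eta$. For $\nu\in M$, let $y_\nu(gN)$ be the rounding of the marginal
$(g^{-1}\cdot\nu)|_W$. The map $\nu\mapsto y_\nu$ is well defined and
$Q$-equivariant. Let $Y\subseteq(\Sigma')^Q$ be the closure of its image.

We claim that $Y$ is strongly irreducible, with gap the image of $WDW^{-1}$ in
$Q$. Let $A_1,A_2\subseteq Q$ be finite sets that are apart for this gap, let
$\widetilde A_1,\widetilde A_2\subseteq\Gamma$ be their preimages, and let
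$\nu_1,\nu_2\in M$. The sets $\widetilde A_1W$ and $\widetilde A_2W$ are
$D$-apart. So $X$ maps onto the product of its restrictions to these two sets,
and some measure on $X$ agrees with $\nu_i$ on $\widetilde A_iW$ for $i=1,2$.
Such measures form a compact convex set. It is preserved by $N$, since both
sets $\widetilde A_iW$ are, and so it contains some $\nu\in M$. Then $y_\nu$
agrees with $y_{\nu_i}$ on $A_i$, proving the claim.

By Theorem~\ref{online}, $Y$ has a $Q$-invariant measure. Its barycenter is a
constant function from $Q$ to the simplex. Consider the functions $y$ from $Q$
to the simplex for which there is $\nu\in M$ with $y(gN)$ within $\eta$ of
$(g^{-1}\cdot\nu)|_W$ for all $g$. They form a closed convex set containing
$Y$, and hence containing the barycenter. So there is $\nu\in M$ such that the
marginals on $W$ of all its translates are within $2\eta$ of one another.
Letting $W$ increase to $\Gamma$ and $\eta\to0$, we obtain an invariant measure
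on $X$.

For full support we use a standard construction, which appears in
\cite[Section 2]{fsz}. Let $\phi$ be a pattern occurring in $X$, with domain
$U\ni1$, and put $V:=UDU^{-1}$. Call $Z\subseteq\Gamma$ \df{spaced} if
$g^{-1}g'\notin V$ for distinct $g,g'\in Z$. In that case the sets $gU$, for
$g\in Z$, are pairwise $D$-apart. A spaced set is maximal if and only if
$ZV=\Gamma$. Let $X_\phi$ be the set of $x\in X$ that extend $g\cdot\phi$ for
all $g$ in some maximal spaced set. This is a subshift.

We check that $X_\phi$ is strongly irreducible with gap $V^7$. Let
$x_1,x_2\in X_\phi$, with maximal spaced sets $Z_1,Z_2$, and let $A_1,A_2$ be
$V^7$-apart. Put $Z_i':=Z_i\cap A_iV^2$. Then $Z_1'\cup Z_2'$ is spaced. Extend
it to a maximal spaced set. Since $A_iV\subseteq Z_i'V$, no added point $g$
lies in $A_1V\cup A_2V$. Therefore the two sets $A_i\cup Z_i'U$ and the sets
$gU$, for added points $g$, are pairwise $D$-apart. Some $x\in X$ agrees with
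$x_i$ on $A_i\cup Z_i'U$ for $i=1,2$, and with $g\cdot\phi$ for each added $g$.
This $x$ lies in $X_\phi$, as required.

By the first part of the proof, $X_\phi$ has an invariant measure. Every
maximal spaced set meets $V$, so this measure gives the cylinder of $\phi$
probability at least $1/|V|$. A convex combination of these measures, with
positive weights on the countably many patterns $\phi$, is invariant and has
support $X$.
\end{proof}

\end{document}
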